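# Matrix rational inner functions: the remaining dimension formula and sharp realizations on the tridisk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel and Knese computed the dimensions of the canonical quotient spaces of a matrix rational inner function φ on the bidisk, but not that of the basic space 𝒦_φ. We compute dim 𝒦_φ, with no assumption on boundary singularities, and characterize uniqueness of the Agler decomposition. We then extend their three-variable theorem from scalar to matrix functions, with the same bound (2n,2,2) for every matrix size. We prove that this bound is optimal for every n, and that no other multidegree in three or more variables admits such a theorem. Finally, we show that their restriction maps are onto. These results answer three of the four questions in their paper.

## 1. Introduction

### Definitions

For a rational matrix function F put F^♯(z) = F(1/z̄)\*, so that F^♯ = F\* on the torus. Multidegrees are compared coordinatewise.

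A *rational inner function* (RIF) is an N×N rational matrix function φ that is holomorphic on 𝔻^d and unitary a.e. on 𝕋^d. By [R, Theorem 5.2.5], in lowest terms

$$\det\varphi=\tilde g/g,\qquad \tilde g=z^{\mathbf n}g^\sharp ,$$

where g is a polynomial without zeros in 𝔻^d and deg g ≤ deg g̃ = **n**. We call **n** the *degree* of φ.

A *unitary realization of size* **k** = (k₁,…,k_d) is a formula

$$\varphi=A+B\Delta(I-D\Delta)^{-1}C,\qquad \Delta=\bigoplus_j z_jI_{k_j},\qquad \begin{pmatrix}A&B\\C&D\end{pmatrix}\ \text{a constant unitary}.$$

An *Agler decomposition* is an identity I − φ(z)φ(w)\* = Σ_j (1 − z_j w̄_j)K_j(z,w) with positive semidefinite kernels K_j. By the standard lurking isometry argument, an RIF has a unitary realization of size **k** exactly when it has an Agler decomposition in which each K_j is a sum of k_j squares [K1, K4]. It then belongs to the *Schur–Agler class*: ‖φ(T)‖ ≤ 1 for every commuting tuple T of strict contractions.

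For d = 2, let L²₋₋ be the space of vector-valued L² functions whose Fourier exponents are negative in both variables. The canonical spaces of [BK] are

$$\mathcal K_\varphi=H^2\cap\varphi L^2_{--},\qquad \mathcal K^j_\varphi=H^2\cap z_j\varphi L^2_{--}\quad(j=1,2).$$

### The best previous results

**Two variables.** For a matrix RIF of degree (n₁,n₂), Bickel and Knese [BK, Theorem 1.8] proved

$$\dim(\mathcal K^1_\varphi\ominus\mathcal K_\varphi)=n_2,\qquad \dim(\mathcal K^2_\varphi\ominus\mathcal K_\varphi)=n_1. \tag{1}$$

They also showed that the Agler decomposition is unique exactly when 𝒦_φ = 0 [BK, Corollary 4.1], and asked which matrix RIFs have this property [BK, Question 10.2].

For *scalar* φ, Knese [K3, Theorem B] later proved dim 𝒦_φ = n₁n₂ − ½N_{𝕋²}(g,g̃). Here N_{𝕋²} counts common zeros on 𝕋² with intersection multiplicity. We know of no earlier formula for matrix functions.

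**Three variables.** Kummert [Ku2] treated scalar RIFs of degree (1,1,1), and Knese [K2] treated degree (n,1,1). The best bound is [BK, Theorem 1.12]: a scalar RIF of degree (n,1,1) whose denominator has no zeros on the closed tridisk has a unitary realization of size (2n,2,2).

Optimality was known for n = 1 [K1, BK]; see [J] for a recent explicit minimal realization of size (2,2,2). Optimality for n > 1 is [BK, Question 1.13]. The last section of [K2] asks for an RIF of degree (n,m,1) outside the Schur–Agler class.

### New results

Let φ be an N×N RIF on 𝔻². Put

$$x=z_1,\qquad y=1/z_2,\qquad R=\mathbb C[x,y],\qquad \Phi(x,y)=\varphi(x,1/y).$$

Choose a *coprime fraction* Φ = P⁻¹S. This means that P, S ∈ R^{N×N} and that the N×N minors of [P S] have no nonconstant common factor. Such a fraction always exists, and

$$W=R^N/(PR^N+SR^N)$$

is finite dimensional (see §3). Write W = ⊕_{λ∈ℂ²} W_λ for its decomposition into joint generalized eigenspaces of x and y, and put μ(λ) = dim W_λ. For N = 1, μ(λ) is the usual intersection multiplicity of P and S.

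**Theorem A.** *For every matrix RIF φ on 𝔻² of degree (n₁,n₂),*

$$\dim\mathcal K_\varphi=\sum_{\lambda\in\mathbb D^2}\mu(\lambda).$$

*Moreover, put ĝ(x,y) = y^{n₂}g(x,1/y). As m runs over the minors of Φ of all orders, including the empty minor 1, the functions ĝm are polynomials. The Agler decomposition of φ is unique if and only if these polynomials have no common zero (x,y) ∈ 𝔻².*

Together with (1), this also determines dim 𝒦¹_φ and dim 𝒦²_φ.

**Theorem B.** *Every N×N RIF on 𝔻³ of degree (n,1,1) has a unitary realization of size at most (2n,2,2). Here N is arbitrary and boundary singularities are allowed.*

**Theorem C.** *Let n ≥ 1, p = 4 − z₁ⁿ − z₂ − z₃ and p̃ = z₁ⁿz₂z₃p^♯. Every unitary realization of p̃/p has size at least (2n,2,2). The same holds for (p̃/p) ⊕ I_{N−1}.*

This p has no zeros on the closed tridisk. So both Theorem B and [BK, Theorem 1.12] are optimal in each coordinate, for every n.

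**Theorem D.** *Let d ≥ 3 and let **n** be a d-tuple of positive integers. The following are equivalent.*

1. *Every matrix RIF of degree **n** has a unitary realization.*
2. *Every scalar RIF of degree **n** that is holomorphic near the closed polydisk belongs to the Schur–Agler class.*
3. *d = 3 and at least two entries of **n** equal 1.*

For matrix inner functions, [BK, Theorem 1.6] shows that restriction to almost every slice is isometric on the canonical quotient spaces. Surjectivity was proved there under a continuity assumption and asked in general [BK, Question 7.1].

**Theorem E.** *Let φ be an inner function on 𝔻² in the sense of [BK], not necessarily rational, with values in the operators on a separable Hilbert space. Let (e_i) be an orthonormal basis of 𝒦¹_φ ⊖ z₁𝒦_φ or of 𝒦¹_φ ⊖ 𝒦_φ. Then, for a.e. t ∈ 𝕋, the slices e_i(t,·) form an orthonormal basis of H² ⊖ φ(t,·)H².*

### Results used

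Besides (1), the uniqueness criterion above, and two identities recalled in §7, we use the following.

**(F1)** [Ku1; BK, Corollary 1.11] A matrix RIF in at most two variables has a unitary realization whose size equals its degree.

**(F2)** [K2, §3] A nonnegative trigonometric polynomial on 𝕋² of degree at most (k₁,k₂), with k₂ ≤ 1, equals ‖e‖² for a column e of two polynomials of degree at most (k₁,k₂). For k₂ = 0 this is the Fejér–Riesz theorem.

**(F3)** [K1, Theorem 2.10; K2, §2] Suppose p̃/p is a scalar RIF with deg p, deg p̃ ≤ **n**, and |p|² − |p̃|² = Σ_j (1 − |z_j|²)‖F_j‖² with F_j holomorphic on 𝔻^d. Then each F_j is a polynomial of degree at most **n**, and of degree at most n_j − 1 in z_j.

## 2. Denominators

**Lemma 1.** *Let φ be a matrix RIF on 𝔻^d of degree **n**, with det φ = g̃/g in lowest terms. For every minor m of φ, the function gm is a polynomial of degree at most **n**.*

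*Proof.* For d = 1, φ is a constant unitary times a product of n Blaschke–Potapov factors I − Π_i + b_iΠ_i. Here Π_i is a rank-one orthogonal projection and b_i is a Blaschke factor. Every exterior power of the i-th factor is affine in b_i. Hence m is a polynomial in b₁,…,b_n of degree at most one in each. Since g is, up to a constant, the product of their denominators, the claim follows.

Now let d > 1. For a.e. t ∈ 𝕋^{d−1}, the slice φ(t,·) is inner and g̃(t,·)/g(t,·) is in lowest terms of degree n_d. The last assertion follows by avoiding the zeros of the resultant and of the leading coefficients. Thus ∂_d^{n_d+1}(gm) vanishes on almost every such slice. Being rational, it vanishes identically. The same argument applies to each variable. ∎

## 3. Proof of Theorem A

The use of commuting compressed shifts on 𝒦_φ comes from Ball–Sadosky–Vinnikov [BSV] and Knese [K3]. We identify the resulting module with part of W.

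### The algebraic setup

Let L = {(u,v) ∈ R^{1×N} × R^{1×N} : uΦ = v}. After clearing denominators, L is the kernel of a map between finitely generated free modules. Since R has global dimension two, L is projective, and hence free by Seshadri's theorem [S]. It has rank N. Take a basis as the rows of [P S]. Then [P S] = P[I Φ], so det P ≠ 0 and Φ = P⁻¹S.

Suppose an irreducible π divided all maximal minors of [P S]. Then there would be a polynomial row r ≢ 0 mod π with r[P S] ≡ 0 mod π. The row r[P S]/π would lie in L, forcing r/π to be polynomial. This is a contradiction, so coprime fractions exist.

Fix any coprime fraction. Its maximal minors annihilate W and have finitely many common zeros, so dim W < ∞. Reducing modulo the maximal ideal 𝔪_λ gives

$$W_\lambda\ne0\iff \operatorname{rank}[P\ S](\lambda)<N. \tag{2}$$

Put M = R^N + ΦR^N. Then PM = PR^N + SR^N, so multiplication by P identifies P⁻¹R^N/M with W. For h ∈ P⁻¹R^N, write [h] for its class and [h]_𝔻 for the component of that class in W_𝔻 := ⊕_{λ∈𝔻²} W_λ.

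### Step 1: an orthogonal decomposition

Work in L²(𝕋²,ℂ^N) with coordinates (x,y). Let X₊ and X₋ consist of the functions whose x-exponents are, respectively, nonnegative and negative. Define Y₊ and Y₋ in the same way for y. Then

$$\mathcal K:=z_2\mathcal K_\varphi=\{f\in X_+\cap Y_-:\ \Phi^{-1}f\in X_-\cap Y_+\}.$$

Put ℋ = X₊ ∩ ΦY₊. This closed subspace is invariant under x and y. Since φ is inner, ΦX₊ ⊂ X₊ and Φ⁻¹Y₊ ⊂ Y₊. Therefore M ⊂ ℋ.

An element f ∈ ℋ is orthogonal to R^N exactly when f ∈ Y₋. It is orthogonal to ΦR^N exactly when Φ⁻¹f ∈ X₋. Hence

$$\mathcal H=\overline M\oplus\mathcal K. \tag{3}$$

### Step 2: 𝒦 ⊂ P⁻¹R^N

For f ∈ 𝒦 we have Pf = S(Φ⁻¹f). On the left, the x-exponents are nonnegative and the y-exponents are bounded above. On the right, the y-exponents are nonnegative and the x-exponents are bounded above. So Pf ∈ R^N.

Since 𝒦 ∩ M = 0, the space 𝒦 embeds in W and is finite dimensional. We now show that f ↦ [f]_𝔻 is a bijection from 𝒦 onto W_𝔻.

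### Step 3: injectivity

Multiplication by x is an isometry on ℋ, and ⋂_k x^kℋ = 0 because ℋ ⊂ X₊. So the powers of its adjoint tend strongly to zero. By (3), this adjoint leaves the finite-dimensional space 𝒦 invariant. Consequently all eigenvalues of x on ℋ/M̄ lie in 𝔻. The same holds for y, because ℋ ⊂ ΦY₊.

Suppose f ∈ 𝒦 and [f]_𝔻 = 0. Then [f] is annihilated by a product r of factors x − α and y − β with |α|, |β| ≥ 1. Thus rf ∈ M. Since r acts invertibly on ℋ/M̄, we get f ∈ M̄, and so f = 0.

### Step 4: surjectivity

Let h ∈ P⁻¹R^N satisfy [h] ∈ W_λ, where λ ∈ 𝔻². For large k, both (x−λ₁)^k h and (y−λ₂)^k h lie in M ⊂ ℋ. The bounded multiplier (y−λ₂)^{−k} preserves X₊, and the bounded multiplier (x−λ₁)^{−k} preserves ΦY₊. Hence h ∈ ℋ.

By (3) and Step 2, h = f + m with f ∈ 𝒦 and m ∈ M̄ ∩ P⁻¹R^N. It remains to show that [m]_𝔻 = 0.

For ν ∈ 𝔻², the natural map ρ_ν : R^N → W_ν vanishes on 𝔪_ν^k R^N for large k. It therefore depends linearly on finitely many derivatives at ν, and so is continuous for the L²(𝕋²) norm. Choose m_j ∈ M with m_j → m in L². The polynomials Pm_j converge in L² to the polynomial Pm, and ρ_ν(Pm_j) = 0. Hence ρ_ν(Pm) = 0.

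Thus [f]_𝔻 = [h], which proves the dimension formula.

### Step 5: uniqueness

By Lemma 1, ĝm is a polynomial for every minor m of Φ. The maximal minors of [P S] = P[I Φ] are the polynomials ±(det P)m, and these have no common factor. By Gauss's lemma, ĝ/det P is a polynomial.

This polynomial divides both ĝ and ĝ det Φ = y^{n₂}g̃(x,1/y). These two are coprime, because g and g̃ are coprime and y does not divide the second. So det P is a constant multiple of ĝ.

By (2), 𝒦_φ = 0 exactly when the polynomials ĝm have no common zero in 𝔻². Now apply [BK, Corollary 4.1]. ∎

**Example.** For real c, s with c² + s² = 1, the function

$$\varphi=\begin{pmatrix}cz_1z_2&sz_1\\-sz_2&c\end{pmatrix}$$

is inner with determinant z₁z₂. The polynomials ĝm are y, cx, sxy, −s, cy and x. So the Agler decomposition is unique exactly when s ≠ 0. In particular, det φ does not determine dim 𝒦_φ.

## 4. Proof of Theorem B

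As in [Ku2, K2, BK], we construct an inner function V of two variables from which φ is recovered by a linear fractional transformation in z₃. The auxiliary function γ below comes from that scalar construction. The new difficulty is to make both off-diagonal blocks of V holomorphic, which Steps 1 and 2 accomplish.

Write z′ = (z₁,z₂) and

$$g=a+bz_3,\qquad \tilde g=\tilde b+\tilde a z_3,\qquad \tilde a=z_1^nz_2a^\sharp,\qquad \tilde b=z_1^nz_2b^\sharp .$$

The polynomial a has no zeros in 𝔻². Since det φ is nonconstant, |b̃/a| = |det φ(z′,0)| < 1 on 𝔻². So a + b̃ has no zeros there either. Put δ = −b/a.

By Lemma 1, gφ = Q₀ + z₃Q₁ with matrix polynomials Q₀, Q₁ in z′. Hence

$$\varphi=A+\frac{z_3J}{1-\delta z_3},\qquad A=\frac{Q_0}{a},\qquad J=\frac{aQ_1-bQ_0}{a^2}. \tag{4}$$

### Step 1: the slices

For a.e. z′ ∈ 𝕋², the function φ(z′,·) is inner of degree one. By (F1) and comparison of Taylor coefficients, it is realized by an (N+1)×(N+1) unitary

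$$V_0=\begin{pmatrix}A&B_0\\C_0&\delta\end{pmatrix},\qquad B_0C_0=J\neq0 .$$

A Schur complement gives

$$\frac{\tilde b+\tilde a z_3}{a}=(1-\delta z_3)\det\varphi=\det\begin{pmatrix}A&-z_3B_0\\C_0&1-\delta z_3\end{pmatrix}=\det A-z_3\det V_0 .$$

Thus det V₀ = −ã/a.

The rational matrix J has rank one. By Gauss's lemma, a²J = sβκ, where s is a nonzero polynomial, β is a polynomial column, and κ is a polynomial row. We choose β and κ so that each has entries with no common factor.

At a.e. z′ ∈ 𝕋² there is then a number h ≠ 0 with

$$C_0=h\kappa/a,\qquad B_0=(s/h)\beta/a .$$

Put τ = |h|² and τ′ = |s/h|². Unitarity of V₀ gives, a.e. on 𝕋²,

$$aa^\sharp I-Q_0^\sharp Q_0=\tau\,\kappa^\sharp\kappa,\qquad aa^\sharp I-Q_0Q_0^\sharp=\tau'\beta\beta^\sharp,\qquad aa^\sharp-bb^\sharp=\tau\,\kappa\kappa^\sharp . \tag{5}$$

So τ and τ′ agree a.e. with rational functions.

Let Λ = ℂ[z₁^{±1},z₂^{±1}], a unique factorization domain. The entries of κ^♯κ have no common factor in Λ, and neither do those of ββ^♯. Hence τ, τ′ ∈ Λ. They are nonnegative on 𝕋², and

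$$\tau\tau'=ss^\sharp,\qquad \tau\ \text{ divides }\ aa^\sharp-bb^\sharp\neq0\ \text{ in }\Lambda. \tag{6}$$

### Step 2: a compatible factorization of τ

Write s/τ = v/u^♯ with v and u^♯ coprime in Λ. Adjusting by monomials, we may assume that u is a polynomial divisible by neither z₁ nor z₂.

*We claim that uu^♯ divides τ in Λ.* From su^♯ = τv we get u^♯ | τ, and then u | τ because τ^♯ = τ. This handles every prime that divides only one of u and u^♯. A prime dividing both divides neither v nor v^♯. By (6) we have τ′uu^♯ = τvv^♯, so the order of such a prime in τ is at least its order in uu^♯. This proves the claim.

Put w = τ/(uu^♯) ∈ Λ. Then w ≥ 0 on 𝕋² and s = uvw. Let **k** = (k₁,k₂) be the exact degree of w as a trigonometric polynomial. The difference between the largest and smallest z₂-exponents is additive under multiplication. Since w divides aa^♯ − bb^♯, it follows that k₂ ≤ 1.

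By (F2), w = e₀^♯e₀ for a column e₀ of two polynomials of degree at most **k**. Set

$$\hat w=(z')^{\mathbf k}w,\qquad \hat e_0=(z')^{\mathbf k}e_0^\sharp .$$

Both are polynomial, and ŵ is divisible by neither z₁ nor z₂. The divisibilities already established in Λ therefore give, in ℂ[z₁,z₂],

$$u\hat w\mid s,\qquad \hat w\mid a\tilde a-b\tilde b. \tag{7}$$

Define

$$e=ue_0,\qquad f=\frac{s\,e^\sharp}{\tau}=\frac{s}{u\hat w}\,\hat e_0,\qquad \Pi=\frac{ee^\sharp}{\tau}=\frac{e_0\hat e_0}{\hat w}.$$

Then e^♯e = τ and fe = s. By (7), the column e, the row f and the matrix (aã − bb̃)Π are all polynomial.

### Step 3: the two-variable inner function

The function γ = −(ã + b)/(a + b̃) is holomorphic on 𝔻² and unimodular a.e. on 𝕋². Also

$$\delta-\gamma=\frac{a\tilde a-b\tilde b}{a(a+\tilde b)}.$$

By Step 2, the rational matrices

$$D'=\gamma I_2+(\delta-\gamma)\Pi,\qquad V=\begin{pmatrix}A&\beta f/a\\ e\kappa/a&D'\end{pmatrix}$$

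are holomorphic on 𝔻².

At a.e. z′ ∈ 𝕋², the vector ε = e/h ∈ ℂ² has norm one, and

$$e\kappa/a=\varepsilon C_0,\qquad \beta f/a=B_0\varepsilon^*,\qquad D'=\delta\,\varepsilon\varepsilon^*+\gamma(I-\varepsilon\varepsilon^*).$$

So V(z′) is unitarily equivalent to V₀ ⊕ γ. Hence V is an RIF, with

$$\det V=\frac{\tilde a(\tilde a+b)}{a(a+\tilde b)} .$$

Its degree is at most (2n,2). By (F1), V has a unitary realization U of size at most (2n,2).

Finally, D′e = δe and fe = s, so (4) gives

$$A+z_3\,\frac{\beta f}{a}\,(I_2-z_3D')^{-1}\frac{e\kappa}{a}=\varphi. \tag{8}$$

In the same matrix U, regard the last two of the N+2 input/output coordinates as state coordinates for z₃. Eliminating the z₁- and z₂-states gives V. Eliminating the two z₃-states then gives (8). So U realizes φ with size at most (2n,2,2). ∎

## 5. Proof of Theorem C

Put ξ = z₁ⁿ, so that

$$p=4-\xi-z_2-z_3,\qquad \tilde p=(4\xi-1)z_2z_3-\xi(z_2+z_3).$$

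Let U, with blocks A, B, C, D, be a unitary realization of φ = p̃/p of size **k**. The product det(I − DΔ)·φ is a polynomial. The polynomial p is irreducible and does not divide p̃. Hence

$$\det(I-D\Delta)=pq,\qquad q(0)\ne0,\qquad \deg q\le\mathbf k-(n,1,1), \tag{9}$$

for some polynomial q. We show that q vanishes on the curve Γ = {p = p̃ = 0} ⊂ ℂ³.

### Step 1: Γ is irreducible

Eliminating z₃ identifies Γ with the plane curve

$$(4\xi-1)z_2^2-(4\xi-1)(4-\xi)z_2+\xi(4-\xi)=0 .$$

The coefficients of this quadratic in z₂ have no common factor in ℂ[z₁]. Its discriminant is

$$(4\xi-1)(4-\xi)\big[(4\xi-1)(4-\xi)-4\xi\big].$$

This has a simple zero at each root of z₁ⁿ = 4, so it is not a square. Thus Γ is irreducible.

Over a generic z₁ there are two points of Γ with different z₂-coordinates. Therefore:

(∗) No nonzero polynomial in (z₁,z₂) of degree at most one in z₂ vanishes identically on Γ.

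### Step 2: two polynomial vectors

Define a column and a row by

$$F=p(I-D\Delta)^{-1}C,\qquad G=pB(I-\Delta D)^{-1},$$

with blocks F_j and G_j of length k_j. The unitary U maps (p, ΔF) to (p̃, F), so

$$|p|^2-|\tilde p|^2=\sum_j(1-|z_j|^2)\|F_j\|^2 .$$

By (F3), F is polynomial and deg F₃ ≤ (n,1,0). On 𝕋² × {0} we get ‖F₃‖² = |4 − ξ − z₂|² − 1 > 0, so F₃ ≠ 0.

Since φ is scalar, the transpose Uᵀ also realizes φ, with Gᵀ in the role of F. Thus G is polynomial, deg G₃ ≤ (n,1,0), and G₃ ≠ 0.

### Step 3: q vanishes on Γ

Let 𝒜 be the adjugate of I − DΔ. We have the polynomial identities

$$\mathcal AC=qF,\qquad B\Delta\mathcal A=qG\Delta,\qquad B\Delta\mathcal AC=q(\tilde p-Ap).$$

At a point of Γ, the matrix I − DΔ is singular, so 𝒜 has rank at most one. Hence, at that point,

$$q^2FG\Delta=(\mathcal AC)(B\Delta\mathcal A)=(B\Delta\mathcal AC)\,\mathcal A=0 .$$

Choose nonzero entries f₁ of F₃ and f₂ of G₃. Then q²z₃f₁f₂ vanishes on Γ. By (∗), neither f₁ nor f₂ vanishes identically on Γ. Nor does z₃, since (0,0,4) ∈ Γ. By irreducibility, q vanishes on Γ.

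### Step 4: counting zeros

The curve Γ contains the n points (ζ,0,0) with ζⁿ = 4, as well as (0,4,0) and (0,0,4). Since q(0) ≠ 0, restricting q to the three coordinate axes gives deg q ≥ (n,1,1). By (9), **k** ≥ (2n,2,2).

For φ ⊕ I_{N−1}, the (1,1) entry of any Agler decomposition is an Agler decomposition of φ with no more squares in any term. So the same bound holds. ∎

## 6. Proof of Theorem D

Theorem B gives (3) ⇒ (1), and (1) ⇒ (2) is standard. For the remaining implication we use Varopoulos's nilpotent operators [V], with quadratic forms of small multidegree. A related failure of sums of squares, in the half-plane setting, appears in [KPV].

**Lemma 2.** *Let r be a homogeneous quadratic polynomial with Re r(z) ≤ ‖z‖² on ℂ^d, and let ℰ be the set where equality holds. Let w, w′ ∈ ℰ, and suppose ρ_j := (|w_j|² + |w′_j|²)^{1/2} > 0 for all j. Suppose also that no z ∈ ℰ has |z_j| = ρ_j for all j.*

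*Then there are c > 0 and commuting contractions T₁,…,T_d, all of whose triple products vanish, such that r₁(z) = c·r(ρ₁z₁,…,ρ_d z_d) satisfies*

$$\max_{\mathbb T^d}|r_1|<1<\|r_1(T)\| .$$

*Proof.* On the compact torus {|z_j| = ρ_j}, homogeneity and the hypothesis give max |r| = max Re r < Σρ_j².

Let v_j = (w_j,w′_j)ᵀ/ρ_j, a unit vector. On ℂ ⊕ ℂ² ⊕ ℂ define

$$T_j(\alpha,\eta,\beta)=(0,\ \alpha v_j,\ v_j^{T}\eta).$$

These are contractions, and T_iT_j(α,η,β) = (0,0,α v_iᵀv_j). So they commute and their triple products vanish. Moreover,

$$\|r(\rho_1T_1,\dots,\rho_dT_d)\|=|r(w)+r(w')|\ge\|w\|^2+\|w'\|^2=\sum_j\rho_j^2 .$$

A suitable c therefore exists. ∎

**A form of degree (2,2,1).** Take

$$r=z_1^2+z_2^2+z_3^2-\tfrac14(z_1+z_2+2z_3)^2 .$$

The z₃² term cancels. The real symmetric matrix of r has eigenvalues 1, 1, −½. So Re r ≤ ‖z‖², and

$$\mathcal E=\{z\in\mathbb R^3:z_1+z_2+2z_3=0\}.$$

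Choose w = (1,1,−1) and w′ = (1,−1,0). Then ρ = (√2,√2,1). Since ±√2 ± √2 ± 2 is never zero, Lemma 2 applies.

**A form of degree (1,1,1,1).** Let ω = e^{2πi/3} and take

$$r=(z_1z_2+z_3z_4)+\omega(z_1z_3+z_2z_4)+\omega^2(z_1z_4+z_2z_3).$$

Write z = Σ c_i h_i in the orthogonal basis

$$h_0=(1,1,1,1),\quad h_1=(1,1,-1,-1),\quad h_2=(1,-1,1,-1),\quad h_3=(1,-1,-1,1).$$

Then r = 4(c₁² + ωc₂² + ω²c₃²) and ‖z‖² = 4Σ|c_i|². Hence Re r ≤ ‖z‖², and

$$\mathcal E=\{\alpha h_1+\beta\omega h_2+\gamma\omega^2h_3:\ \alpha,\beta,\gamma\in\mathbb R\}.$$

For such a point, direct calculation gives

$$(|z_j|^2)_{j=1}^4=(\alpha^2+\beta^2+\gamma^2)h_0-\beta\gamma\,h_1-\gamma\alpha\,h_2-\alpha\beta\,h_3 .$$

Let w and w′ correspond to (α,β,γ) = (1,1,0) and (1,0,1). Then

$$(\rho_j^2)_j=4h_0-h_2-h_3=(2,6,4,4).$$

A point of ℰ with these moduli would have αβ = γα = 1 and βγ = 0, which is impossible. So Lemma 2 applies again.

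**Conclusion.** Suppose (3) fails. Then either d ≥ 4, or d = 3 and **n** ≥ (2,2,1) after a permutation. The two examples give r₁ and T as in Lemma 2 with deg r₁ ≤ **n**. For unused variables we take T_j = 0.

The polynomial r̃₁ = z^{**n**}r₁^♯ is homogeneous of total degree |**n**| − 2 ≥ 2. By the maximum principle, |r̃₁| < 1 on the closed polydisk. Hence

$$\varphi=\frac{r_1+z^{\mathbf n}}{1+\tilde r_1}=z^{\mathbf n}\,\frac{(1+\tilde r_1)^\sharp}{1+\tilde r_1}$$

is an RIF holomorphic near the closed polydisk. Its winding number in z_j on the torus is n_j, so its degree is exactly **n**.

Its Taylor series is r₁ plus terms of total degree at least four. Therefore ‖φ(tT)‖ = t²‖r₁(T)‖ > 1 for t < 1 close to 1. So (2) fails. ∎

## 7. Proof of Theorem E

We use the notation of [BK]. A subscript +, − or • on L² means that the corresponding Fourier exponent is nonnegative, negative or unrestricted. Put

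$$\mathcal Q=L^2_{\bullet+}\ominus\varphi L^2_{\bullet+},\qquad \mathcal S=\mathcal Q\cap L^2_{+\bullet},\qquad \mathcal R=\mathcal Q\cap\varphi L^2_{-\bullet}.$$

Thus 𝒬 is the direct integral over t ∈ 𝕋 of the spaces 𝒬_t = H² ⊖ φ(t,·)H². By [BK, Proposition 5.2 and the proof of Proposition 5.1],

$$\mathcal K^1_\varphi\ominus z_1\mathcal K_\varphi=\mathcal S\ominus z_1\mathcal S,\qquad \mathcal K^1_\varphi\ominus\mathcal K_\varphi=z_1\mathcal R\ominus\mathcal R. \tag{10}$$

Let P₊ be the projection onto L²_{•+}. The projection onto 𝒬 is P_𝒬 = P₊ − φP₊φ\*, and it commutes with z₁.

For h ∈ L²_{+•}, we have P_𝒬(φh) = P₊φh − φP₊h ∈ L²_{+•}. For h ∈ L²_{−•}, we have φ\*P_𝒬h = φ\*P₊h − P₊φ\*h ∈ L²_{−•}. Hence

$$P_{\mathcal Q}(\varphi L^2_{+\bullet})\subset\mathcal S,\qquad P_{\mathcal Q}(L^2_{-\bullet})\subset\mathcal R .$$

It follows that each of the nested families (z₁^k𝒮)_{k∈ℤ} and (z₁^kℛ)_{k∈ℤ} has dense union in 𝒬. Each has zero intersection, by the definitions of 𝒮 and ℛ. By (10), the functions z₁^k e_i, with k ∈ ℤ, form an orthonormal basis of 𝒬.

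Taking Fourier coefficients in t shows that the slices e_i(t,·) are orthonormal in 𝒬_t for a.e. t. Let Π_t be the projection onto their orthogonal complement in 𝒬_t. For fixed h in the one-variable space H², the measurable function t ↦ Π_t h belongs to 𝒬 and is orthogonal to every z₁^k e_i. It therefore vanishes a.e. Letting h run through a countable dense set gives Π_t = 0 for a.e. t. ∎
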